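\documentclass[12pt]{amsart}
\usepackage{a4wide,hyperref}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Nernst--Planck--Poisson systems with three or more species]{Optimal bounds and blow-up for Nernst--Planck--Poisson systems with three or more species}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Nernst--Planck--Poisson system with constant coefficients is studied in $d\ge2$ space dimensions, without doping, reactions, or external forces. The maximum principle bounds the densities by the solution of a cooperative Lotka--Volterra system, which is bounded for two species and blows up for three or more. It is shown that this bound is optimal whenever the mobilities of the species are distinct. Consequently, the densities in a closed cell admit no bound that is uniform in the Debye length, and there are smooth bounded data in the whole space, of infinite mass, whose solutions blow up in finite time. In the absence of diffusion, blow-up is obtained for bounded data with compact support. The proof combines a finite tree of interactions inside a thin needle of charge with an approximate controllability property of the field of a relaxing neutral cloud.
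\end{abstract}

\maketitle

\section{Introduction}

Ions in a dilute electrolyte and charge carriers in a semiconductor diffuse and drift in the electric field that they generate \cite{Rub90}. Since like charges repel, the drift is not expected to concentrate them. For one positive and one negative species, this is a theorem: the larger of the two charge densities obeys a maximum principle. Most electrolytes, however, contain at least three kinds of ions.

Whether the maximum principle, or any estimate of the densities in terms of their initial supremum, survives for three species is a basic question about the model. Such an estimate would give global regularity in every dimension. In this paper, we answer the question in the negative. Moreover, we determine the best possible estimate and the exact time for which it holds.

\subsection{Model equations}

The concentrations $c_1,\ldots,c_N$ and the electric potential $V$ solve
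\begin{align*}
  \pa_t c_i = D_i\diver(\na c_i + z_ic_i\na V), \quad
  -\lambda^2\Delta V = \sum_{i=1}^N z_ic_i
  \quad\mbox{in }\Omega\subset\R^d,
\end{align*}
with diffusivities $D_i$, valences $z_i$, and Debye length $\lambda$. We set
\begin{align*}
  u_i=|z_i|c_i, \quad \sigma_i=\operatorname{sign}z_i, \quad
  b_i=D_iz_i, \quad E=-\lambda^2\na V,
\end{align*}
and call $b_i$ the (signed) mobility of the $i$th species. Measuring time in units of $\lambda^2$, we arrive at
\begin{align}
  \pa_t u_i &= \lambda^2D_i\Delta u_i - b_i\diver(u_iE),
  \quad u_i(\cdot,0)=u_i^0, \label{1.u} \\
  \diver E &= q[u] := \sum_{i=1}^N\sigma_iu_i,
  \quad E\mbox{ is a gradient}. \label{1.E}
\end{align}
A bounded domain represents a closed, insulated cell:
\begin{align}\label{1.bc}
  \na u_i\cdot\mathbf{n} = E\cdot\mathbf{n} = 0\quad\mbox{on }\pa\Omega.
\end{align}
In the whole space, the field is given by Coulomb's law,
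\begin{align}\label{1.K}
  E = K*q[u], \quad K(x)=\frac{x}{|\mathbb{S}^{d-1}|\,|x|^d}.
\end{align}
Equations \eqref{1.u} and \eqref{1.K} remain meaningful for $\lambda=0$, when they describe the pure Coulomb drift of $N$ species.

Let $O_i=\{j:\sigma_j=-\sigma_i\}$ be the set of species whose charge is opposite to that of species $i$. Expanding the divergence and dropping the repulsion by the other like-charged species, we find that
\begin{align}\label{1.sub}
  \pa_tu_i-\lambda^2D_i\Delta u_i+b_iE\cdot\na u_i
  = -b_iu_i\,q[u] \le |b_i|u_i\bigg(\sum_{j\in O_i}u_j-u_i\bigg).
\end{align}
Hence, if $u_i^0\le r_i$, the densities stay below the solution of the Lotka--Volterra system
\begin{align}\label{1.LV}
  R_i' = |b_i|R_i\bigg(\sum_{j\in O_i}R_j-R_i\bigg), \quad R_i(0)=r_i;
\end{align}
see Lemma \ref{lem.comp}. For $N=2$, this gives $u_i\le\max\{r_1,r_2\}$ for all times. For $N\ge3$, with charges of both signs, $R$ blows up at a finite time $T_*$; see Lemma \ref{lem.LV}. Our goal is to show that nothing is lost in this crude estimate.

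\subsection{Mathematical difficulties}

Equality in \eqref{1.sub} imposes contradictory demands. Consider two cations and one anion. The anion grows at the rate \eqref{1.LV} only where it meets both cations at their maxima, whereas each cation grows at this rate only where the other one is absent. The three maxima therefore cannot remain together. They must be separated and recombined many times, faster than the local charge imbalance relaxes.

The second difficulty is that the system is unforced. Whatever rearranges the species must be part of the self-consistent field, and it must be generated by charges that obey the same initial bound $u_i^0\le r_i$. The third difficulty is diffusion, which erases the fine patterns on which a long sequence of rearrangements relies.

\subsection{State of the art and key ideas}

For two species, the favorable sign of the drift term leads to global well-posedness; see \cite{GaGr86} for bounded domains and \cite{KuOg08} for the whole space. It also gives bounds that are uniform in the Debye length \cite{CIL21b}. Global regularity in three dimensions is known for more species if they share the same diffusivity and the same absolute valence \cite{CIL21a}; in this case, the species of equal sign can be added up.

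For general coefficients, global solutions with bounded densities have been obtained in bounded two-dimensional domains \cite{BFS14,ChLu95,CoIg19,GlHu97}. The bounds come from the free energy and depend on $\lambda$. For $d\ge3$, global weak solutions exist \cite{BFPR14}, and global regularity holds for data that are small in $L^{d/2}$; see the recent paper \cite{AbGh26}, which includes a Darcy flow. For $\lambda=0$ and a single species, bounded solutions exist globally \cite{BLL12,LiZh00}. We know of no earlier published example in which solutions to \eqref{1.u}--\eqref{1.E} amplify their supremum by an arbitrary factor.

Our construction is carried out for $\lambda=0$ and has three steps.

First, a spatially constant field $X'(t)e_1$ translates species $i$ by $b_iX(t)e_1$. Suppose that $X$ is a step function and that the charges form a thin needle along the $x_1$-axis, so that their own field hardly moves them along the axis. Then the final density at one point depends on finitely many initial values, which are the leaves of a tree. If the mobilities are distinct and the steps are generic, the leaves are distinct, and we may prescribe them independently. By leaving some of them empty, we turn the evolution into a one-step scheme for \eqref{1.LV} (Lemma \ref{lem.tree}).

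Second, we place an almost neutral cloud next to the needle. Its field relaxes according to a linear equation with a bounded self-adjoint generator. A spectral argument shows that, by a suitable choice of the initial polarization, the time integral of the field at the needle approximates any given function in $L^1$ (Lemma \ref{lem.control}). The linearization requires the field to be small, of order $\eps$, which suffices for a needle of length $\eps$.

Third, we justify both approximations at once (Proposition \ref{prop.amp}). Diffusion is then made negligible by a dilation.

Some of the ideas have precedents in other equations. Amplification by repeated encounters of small packets was examined for the Broadwell model in \cite{BrFo05}. The passage from norm inflation to a single solution by adding up well-separated pieces follows \cite{BoLi15}, and the use of a discrete symmetry to weaken the field near a point is familiar from the Euler equations \cite{ElJe20}.

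\subsection{Main results}

We write $B_\rho(x)$ for the open ball of radius $\rho$ around $x$, $B_\rho=B_\rho(0)$, and $\|\cdot\|_p$ for the $L^p$ norm. For vectors of densities, $|u|=\sum_i|u_i|$, and inequalities hold componentwise. A function or vector field on $\R^d$ is called axisymmetric if it is invariant under the orthogonal maps that fix $e_1$. Our hypotheses are the following.

\begin{itemize}
\item[(A1)] Domain: $d\ge2$, and $\Omega$ is either $\R^d$ or a bounded domain with smooth boundary.
\item[(A2)] Species: $N\ge3$, $D_i>0$, $z_i\neq0$, and both signs occur among the $z_i$.
\item[(A3)] Mobilities: The numbers $b_1,\ldots,b_N$ are pairwise distinct.
\item[(A4)] Initial bounds: $r\in(0,\infty)^N$, and $R$ is the solution to \eqref{1.LV} on its maximal interval $[0,T_*)$.
\end{itemize}

Assumption (A3) requires no large contrast between the species. It holds for a solution of Na$^+$, K$^+$, and Cl$^-$, and also when all diffusivities coincide but the valences differ. Some condition of this kind is needed, since species with the same $D_i$ and $z_i$ can be merged. By Lemma \ref{lem.LV},
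\begin{align*}
  T_*<\infty \quad\mbox{and}\quad |R(t)|\to\infty\quad\mbox{as }t\to T_*.
\end{align*}

We call $u^0$ a {\em localized datum} if $u^0\in C_c^\infty(\Omega)^N$, $0\le u^0\le r$, and $\int_\Omega q[u^0]dx=0$. A {\em classical solution} on $[0,T)$ is a nonnegative solution $u\in C^{2,1}(\overline\Omega\times[0,T))^N$ to \eqref{1.u}--\eqref{1.E}, with \eqref{1.bc} or \eqref{1.K}, such that
\begin{align}\label{1.class}
  \sup_{0\le t\le T'}\bigg(\|u(t)\|_\infty
  +\int_\Omega\frac{|u(x,t)|}{(1+|x|)^{d-1}}dx\bigg)<\infty
  \quad\mbox{for all }T'<T.
\end{align}
The integral condition says that the Coulomb integral converges absolutely. For $\lambda>0$, a localized datum has a unique classical solution of bounded mass on $[0,T_*)$; see Lemma \ref{lem.wp}.

The first theorem identifies the largest value that a density can reach.

\begin{theorem}[Optimal bound]\label{thm.opt}
Assume (A1)--(A4). For $\lambda>0$ and $0<t<T_*$, let $\mathcal{M}_i^\lambda(t)$ be the supremum of $\|u_i(t)\|_\infty$ over the solutions with localized data. Then
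\begin{align*}
  \mathcal{M}_i^\lambda(t)\le R_i(t) \quad\mbox{and}\quad
  \lim_{\lambda\to0}\mathcal{M}_i^\lambda(t)=R_i(t),
  \quad i=1,\ldots,N.
\end{align*}
If $\Omega=\R^d$, then $\mathcal{M}_i^\lambda(t)=R_i(t)$ for every $\lambda>0$.
\end{theorem}

Thus, in a closed cell, the initial supremum does not control the densities uniformly in $\lambda$. In the whole space, a single datum attains the bound for all species and all times.

\begin{theorem}[Blow-up]\label{thm.blow}
Assume (A1)--(A4) with $\Omega=\R^d$, and let $\lambda>0$. There is a smooth datum $0\le u^0\le r$, all of whose derivatives are bounded, for which a classical solution exists on $[0,T_*)$. Every classical solution on $[0,T_*)$ with this datum satisfies
\begin{align}\label{1.equal}
  \|u_i(t)\|_\infty=R_i(t)\quad\mbox{for }0\le t<T_*,\ i=1,\ldots,N.
\end{align}
In particular, $\|u(t)\|_\infty\to\infty$ as $t\to T_*$.
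\end{theorem}

For $\lambda=0$, the blow-up can be confined to a bounded set. Here, a {\em weak solution} on $[0,T)$ is a nonnegative distributional solution to \eqref{1.u}, \eqref{1.K} that is continuous in time in the sense of distributions and bounded in $L^1(\R^d)\cap L^\infty(\R^d)$ on $[0,T']$ for all $T'<T$.

\begin{theorem}[Blow-up without diffusion]\label{thm.drift}
Assume (A1)--(A4) with $\Omega=\R^d$, and let $\lambda=0$. There is a compactly supported datum $0\le u^0\le r$, smooth away from the origin, whose unique weak solution on $[0,T_*)$ is supported in a fixed ball and satisfies \eqref{1.equal}.
\end{theorem}

These results have a definite limitation. The datum of Theorem \ref{thm.blow} has infinite mass, and the large values that we detect lie farther and farther out. The datum of Theorem \ref{thm.drift} has finite mass and energy, but it is discontinuous at one point. We do not decide whether smooth solutions of finite energy are global when $\lambda>0$ and $d\ge3$. For that problem, Theorem \ref{thm.opt} shows that no proof can rest on a maximum principle of the kind available for two species, even one that loses a constant factor.

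\begin{remark}[Generalization]\rm
If only three of the species, with charges of both signs, have distinct mobilities, the theorems apply to these three with the other densities set to zero. Furthermore, the lower bound in Theorem \ref{thm.opt} uses the diffusion term only through the fact that it disappears in the limit in Lemma \ref{lem.stab}. This remains true for $\Delta\Pi_i(u_i)$ with any continuous function $\Pi_i$, such as the Fermi--Dirac pressure. Hence, mass-conserving weak solutions of such models, with localized data, cannot obey an $L^\infty$ bound on $(0,T_*)$ that is uniform in $\lambda$ and in the datum.
\qed\end{remark}

Section \ref{sec.opt} contains the construction and the proof of Theorem \ref{thm.opt}. Sections \ref{sec.blow} and \ref{sec.drift} are devoted to the two blow-up results. The Lotka--Volterra system is analyzed in Appendix \ref{sec.LV}, and the required well-posedness theory is collected in Appendix \ref{sec.wp}.


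\section{Proof of Theorem \ref{thm.opt}}\label{sec.opt}

We prove the upper bound, construct almost extremal solutions for $\lambda=0$, and then restore the diffusion and the boundary. We frequently use the elementary inequality
\begin{align}\label{2.K}
  \|K*q\|_\infty\le C\|q\|_1^{1/d}\|q\|_\infty^{1-1/d}.
\end{align}

\subsection{The upper bound}

\begin{lemma}[Comparison]\label{lem.comp}
Let $\lambda\ge0$, and let $u$ be a classical solution on $[0,T)$, $T\le T_*$, with $u^0\le r$. Then $u(x,t)\le R(t)$ for $x\in\Omega$ and $t<T$.
\end{lemma}

\begin{proof}
Fix $T'<T$. If $\Omega=\R^d$, we split the Coulomb integral at $|y|=2(1+|x|)$ and deduce from \eqref{1.class} that
\begin{align}\label{2.lin}
  |E(x,t)|\le C(1+|x|)\quad\mbox{for }t\le T'.
\end{align}
In this case, let $\varphi=1+|x|^2$. If $\Omega$ is bounded, so is $E$, and we take a smooth function $\varphi\ge1$ with $\na\varphi\cdot\mathbf{n}>0$ on $\pa\Omega$.

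Set $\bar u_i=R_i+\eps e^{\Lambda t}\varphi$ with $\eps>0$, and suppose that $u<\bar u$ fails at some time in $[0,T']$. There is a first such time $t>0$, with $u_i(x,t)=\bar u_i(x,t)$ for some $i$ and $x$. The point $x$ is not on the boundary, where $\na(\bar u_i-u_i)\cdot\mathbf{n}>0$. At $(x,t)$, we have $u_i\ge R_i$ and $u_j-R_j\le\eps e^{\Lambda t}\varphi$ for all $j$. Since $u$ and $R$ are bounded, \eqref{1.sub} and \eqref{1.LV} yield
\begin{align*}
  0\ge(\pa_t-\lambda^2D_i\Delta+b_iE\cdot\na)(\bar u_i-u_i)
  \ge(\Lambda-C)\eps e^{\Lambda t}\varphi,
\end{align*}
where $C$ depends neither on $\eps$ nor on $\Lambda$. This is impossible for $\Lambda>C$. The limit $\eps\to0$ gives the result.
\end{proof}

\subsection{A tree of interactions}

From now on, we fix a species $i$, a time $0<\tau<T_*$, and a tolerance $\eta>0$. Suppose that the particle of species $j$ with label $\xi\in\R$ is located at $\xi+b_jX(t)$. According to the identity in \eqref{1.sub} with $\lambda=0$, the density $w_j(\xi,t)$ carried by this particle should solve
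\begin{align}\label{2.w}
  \pa_tw_j(\xi,t)=-b_jw_j(\xi,t)\sum_{k=1}^N\sigma_k
  w_k\big(\xi+(b_j-b_k)X(t),t\big), \quad w_j(\xi,0)=f_j(\xi).
\end{align}
On a time interval on which $X$ is constant, the functions $y_j(t)=w_j(x-b_jX,t)$ solve, for each $x\in\R$, the closed system
\begin{align}\label{2.y}
  y_j'=-b_jy_j\sum_{k=1}^N\sigma_ky_k.
\end{align}
Its solutions with nonnegative data are global. Indeed, $y_j(t)=y_j(0)e^{-b_j\theta(t)}$, where $\theta'=\sum_k\sigma_ky_k(0)e^{-b_k\theta}$, and the right-hand side is nonincreasing in $\theta$. We denote the flow of \eqref{2.y} by $S_t$. It is smooth, and a component that vanishes initially vanishes for all times. Consequently, if $X$ is a step function and $0\le f_j\in C_c^\infty(\R)$, then \eqref{2.w} has a solution on $[0,\tau]$ that is bounded, Lipschitz continuous in $\xi$ uniformly in $t$, and satisfies $\supp w_j(\cdot,t)=\supp f_j$.

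\begin{lemma}[Amplification on a line]\label{lem.tree}
There exist a step function $X$ on $[0,\tau]$ and $f\in C_c^\infty(\R)^N$ with $0\le f\le r$ and $\int_\R q[f]d\xi=0$ such that $w_i(0,\tau)>R_i(\tau)-\eta/2$.
\end{lemma}

\begin{proof}
Let $n\in\N$, $h=\tau/n$, and $t_l=lh$. For $y\in\R^N$, let $\pi_jy$ be the vector in which all components outside $\{j\}\cup O_j$ are replaced by zero. Define
\begin{align}\label{2.scheme}
  R^0=r, \quad R^l_j=\big(S_h(\pi_jR^{l-1})\big)_j, \quad l=1,\ldots,n.
\end{align}
Uniformly for $y\ge0$ in bounded sets,
\begin{align*}
  \big(S_h(\pi_jy)\big)_j
  =y_j+h|b_j|y_j\bigg(\sum_{k\in O_j}y_k-y_j\bigg)+O(h^2).
\end{align*}
So \eqref{2.scheme} is a consistent one-step scheme for \eqref{1.LV}, and $R^n\to R(\tau)$ as $n\to\infty$. We fix $n$ with $R_i^n>R_i(\tau)-\eta/2$.

Let $X=X_l$ on $(t_{l-1},t_l)$. By a word of level $l$, where $0\le l\le n$, we mean a sequence of species $\alpha=(j_n,j_{n-1},\ldots,j_l)$ with $j_n=i$. Its label is
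\begin{align*}
  \xi_\alpha=\sum_{m=l+1}^n(b_{j_m}-b_{j_{m-1}})X_m.
\end{align*}
The word is {\em admissible} if $j_{m-1}\in\{j_m\}\cup O_{j_m}$ for $l<m\le n$. By Assumption (A3), a word of level zero is determined by the vector $(b_{j_m}-b_{j_{m-1}})_{m=1}^n$. Choosing $(X_1,\ldots,X_n)$ outside finitely many hyperplanes, we ensure that the words of level zero have pairwise distinct labels. Hence, there exists $f\in C_c^\infty(\R)^N$ with $0\le f\le r$ such that, for every word $\alpha$ of level zero,
\begin{align*}
  f_{j_0}(\xi_\alpha)=\begin{cases}
  r_{j_0} &\mbox{if $\alpha$ is admissible}, \\
  0 &\mbox{otherwise}.
  \end{cases}
\end{align*}
Adding one bump of suitable sign and width far away, we also achieve $\int_\R q[f]d\xi=0$.

We claim that, for every word $\alpha$ of level $l$, the value $w_{j_l}(\xi_\alpha,t_l)$ equals $R^l_{j_l}$ if $\alpha$ is admissible and zero otherwise. This is true for $l=0$. Let $l\ge1$, and let $\alpha k$ be the word obtained by appending the species $k$. Since
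\begin{align*}
  \xi_{\alpha k}=(\xi_\alpha+b_{j_l}X_l)-b_kX_l,
\end{align*}
the functions $y_k(t)=w_k(\xi_{\alpha k},t)$ solve \eqref{2.y} on $(t_{l-1},t_l)$, and $\xi_{\alpha j_l}=\xi_\alpha$. If $\alpha$ is not admissible, no word $\alpha k$ is admissible, and the induction hypothesis gives $y(t_{l-1})=0$. If $\alpha$ is admissible, it gives $y(t_{l-1})=\pi_{j_l}R^{l-1}$. In both cases, the claim follows. For $l=n$, it reads $w_i(0,\tau)=R_i^n$.
\end{proof}

\subsection{The field of a relaxing cloud}

Let $\chi(x)=\exp(-1/(1-|x-3e_1|^2))$ in $B_1(3e_1)$ and $\chi=0$ elsewhere. Choose $0<\gamma_j\le r_j/2$ with $\sum_j\sigma_j\gamma_j=0$. The densities $\gamma_j\chi$ form a neutral steady state for $\lambda=0$, with the conductivity
\begin{align*}
  \kappa=\sum_{j=1}^N|b_j|\gamma_j\chi.
\end{align*}
Let $P=\na\Delta^{-1}\diver$ be the orthogonal projection of $L^2(\R^d)^d$ onto gradient fields. It is bounded on $L^p$ for $1<p<\infty$. The operator $AF=P(\kappa F)$ is bounded, self-adjoint, and nonnegative on the range of $P$. We will see that small fields evolve approximately according to $\pa_tF=-AF$.

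Let $\zeta\in C_c^\infty(B_1)$ be radial with unit integral, and set $\phi=P(\zeta e_1)$. For a polynomial $p$, we define
\begin{align}\label{2.F}
  F^0=Ap(A)\phi, \quad F(t)=e^{-tA}F^0, \quad
  Y(t)=\int_0^tF_1(0,s)ds.
\end{align}
Since $AH=K*\diver(\kappa H)$ for smooth $H$, the field $F^0$ is smooth and axisymmetric, belongs to $L^2\cap L^4$, and satisfies $F^0=K*\diver F^0$. Its divergence is supported in $\supp\chi$ and has integral zero. The gradient field $F(t)$ is divergence-free in $B_1$, so its components are harmonic there. By the mean value property, $F_1(0,t)=\langle F(t),\phi\rangle_{L^2}$.

\begin{lemma}[Approximate controllability]\label{lem.control}
As $p$ ranges over the polynomials, the functions $Y$ in \eqref{2.F} form a dense subset of $L^1(0,\tau)$.
\end{lemma}

\begin{proof}
Let $\mathsf m$ be the spectral measure of $A$ associated with $\phi$. We first show that its support is infinite. On $\supp\kappa$, we have $\phi=\pa_1K\neq0$, and therefore $\langle A\phi,\phi\rangle=\int\kappa|\phi|^2dx>0$. If the support of $\mathsf m$ were finite, $\mathsf m$ would have an atom $\mu>0$. The corresponding spectral projection $H\neq0$ of $\phi$ would be of the form $Ap(A)\phi$ and hence smooth. The equation $AH=\mu H$ implies that
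\begin{align*}
  \diver\big((\kappa-\mu)H\big)=0.
\end{align*}
The field $|\kappa-\mu|H$ is locally Lipschitz continuous, and its divergence vanishes outside the null set $\{\kappa=\mu\}$. Being a divergence-free $L^2$ field, it is orthogonal to the gradient field $H$. Thus $\int|\kappa-\mu||H|^2dx=0$, contradicting $H\neq0$.

Now let $g\in L^2(0,\tau)$ be orthogonal to $F_1(0,\cdot)$ for every $p$, and set $\widehat g(\mu)=\int_0^\tau g(t)e^{-\mu t}dt$. The spectral theorem gives
\begin{align*}
  \int\widehat g(\mu)\,\mu\,p(\mu)\,d\mathsf m(\mu)=0
  \quad\mbox{for all polynomials }p.
\end{align*}
By the Weierstrass theorem, the entire function $\mu\widehat g(\mu)$ vanishes on the support of $\mathsf m$, which is an infinite compact set. It follows that $\widehat g\equiv0$ and $g=0$. Hence, the functions $F_1(0,\cdot)$ are dense in $L^2(0,\tau)$, and their primitives are dense in $L^1(0,\tau)$.
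\end{proof}

\subsection{Coupling of the cloud and the needle}

\begin{proposition}[Amplification for $\lambda=0$]\label{prop.amp}
There is an axisymmetric localized datum $U^0$ on $\R^d$ such that the solution $U$ to \eqref{1.u}, \eqref{1.K} with $\lambda=0$ satisfies $\|U_i(\tau)\|_\infty>R_i(\tau)-\eta$.
\end{proposition}

\begin{proof}
Let $X$, $f$, and $w$ be given by Lemma \ref{lem.tree}, and let $F$ and $Y$ be as in \eqref{2.F}, with a polynomial to be chosen at the end. As both signs occur, there are axisymmetric functions $0\le g_j\in C_c^\infty(B_{3/2}(3e_1))$ with $q[g]=\diver F^0$. Let $\vartheta\in C_c^\infty(\R^{d-1})$ be radial with $0\le\vartheta\le\vartheta(0)=1$. Writing $x=(x_1,x')$, we set
\begin{align*}
  u_j^\eps(x,0)=\gamma_j\chi(x)+\eps g_j(x)
  +f_j(x_1/\eps)\,\vartheta(x'/\eps^2).
\end{align*}
For small $\eps>0$, this is a localized datum. We call the last term the needle; its support has measure $O(\eps^{2d-1})$. By Lemmas \ref{lem.comp} and \ref{lem.wp}, the solution $u^\eps$ is smooth, axisymmetric, and bounded on $[0,\tau]$ by $M=\max_{[0,\tau]}|R|$. Let $E^\eps$ be its field. All limits below refer to $\eps\to0$.

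{\em Step 1: The field is small.} Summing the equations with the weights $\sigma_j$ and applying $\na\Delta^{-1}$, we obtain
\begin{align}\label{2.Eeq}
  \pa_tE^\eps=-P(\kappa^\eps E^\eps), \quad
  \kappa^\eps=\sum_{j=1}^N|b_j|u_j^\eps.
\end{align}
By the Hardy--Littlewood--Sobolev inequality, the initial field of the needle has an $L^4$ norm of order $\eps^{(2d-1)(1/4+1/d)}=o(\eps)$. Thus $E^\eps(0)/\eps\to F^0$ in $L^4$. Since $\kappa^\eps$ is bounded, \eqref{2.Eeq} gives $\|E^\eps(t)\|_4\le C\eps$. Moreover, $\|\na E^\eps\|_{2d}\le C\|q[u^\eps]\|_{2d}\le C$, and interpolation shows that $E^\eps\to0$ uniformly on $\R^d\times[0,\tau]$.

In particular, for small $\eps$, the mass of the needle stays in $B_{1/4}$, and the remaining mass stays in $B_5\setminus B_1$. It also follows from \eqref{1.u} that $u_j^\eps(t)\rightharpoonup\gamma_j\chi$ weakly in $L^2$ for every $t\le\tau$.

{\em Step 2: The conductivity converges strongly.} Let
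\begin{align*}
  \mathcal H(u)=\sum_{j=1}^N\frac1{|b_j|}\int_{\R^d}u_j\log u_j\,dx.
\end{align*}
Along the characteristics of species $j$, the derivative of $\log u_j^\eps$ is $-b_jq[u^\eps]$. Hence,
\begin{align*}
  \frac{d}{dt}\mathcal H(u^\eps)=-\int_{\R^d}q[u^\eps]^2dx\le0,
\end{align*}
and $\limsup\mathcal H(u^\eps(t))\le\lim\mathcal H(u^\eps(0))=\mathcal H(\gamma\chi)$. The function $s\log s-s^2/(2M)$ is convex on $[0,M]$, so its integral is weakly lower semicontinuous. We infer that
\begin{align*}
  \limsup\sum_{j=1}^N|b_j|^{-1}\|u_j^\eps(t)\|_2^2
  \le\sum_{j=1}^N|b_j|^{-1}\|\gamma_j\chi\|_2^2.
\end{align*}
The weak convergence is therefore strong, and $\kappa^\eps(t)\to\kappa$ in $L^2$ for every $t\le\tau$.

{\em Step 3: The field near the needle.} The difference $Z=E^\eps/\eps-F$ solves
\begin{align*}
  \pa_tZ=-P(\kappa^\eps Z)-P\big((\kappa^\eps-\kappa)F\big).
\end{align*}
By Step 2 and dominated convergence, the last term tends to zero in $L^1(0,\tau;L^4)$. Gronwall's lemma yields $Z\to0$ in $C([0,\tau];L^4)$. By \eqref{2.K} and mass conservation, the field $K*(q[u^\eps]\mathrm 1_{B_1})$ of the needle is bounded by $C\eps^{2-1/d}=o(\eps)$. After this field is subtracted, the components of $E^\eps$ are harmonic in $B_1$, as are those of $F$. Interior estimates for harmonic functions then give
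\begin{align}\label{2.unif}
  E^\eps/\eps\to F\quad\mbox{uniformly on }B_{1/2}\times[0,\tau].
\end{align}

{\em Step 4: The dynamics on the axis.} By symmetry, $E^\eps$ is parallel to $e_1$ on the $x_1$-axis, so this axis is invariant under all characteristic flows. Let $\eps y_j(\xi,t)e_1$ be the characteristic of species $j$ starting from $\eps\xi e_1$, and let $W_j(\xi,t)$ be the value of $u_j^\eps$ on it. It follows from \eqref{2.unif} that
\begin{align*}
  y_j(\xi,t)=\xi+b_jY(t)+o(1),
\end{align*}
uniformly for bounded $\xi$ and $t\le\tau$. Following the characteristic of species $k$ backwards from this point, we reach the label $\xi_{jk}=\xi+(b_j-b_k)Y(t)+o(1)$. Thus, for $\xi$ in any fixed bounded set and small $\eps$,
\begin{align*}
  \pa_tW_j(\xi,t)=-b_jW_j(\xi,t)\sum_{k=1}^N\sigma_kW_k(\xi_{jk},t),
  \quad W_j(\xi,0)=f_j(\xi).
\end{align*}
Let $J$ be a compact interval containing $0$ and the support of $f$. If $\xi\in J$ and $\xi_{jk}\notin J$, then $W_k$ and $w_k$ both vanish at $\xi_{jk}$. Subtracting \eqref{2.w} and using the Lipschitz continuity of $w$, we see that $\Theta(t)=\max_j\sup_J|W_j(\cdot,t)-w_j(\cdot,t)|$ satisfies
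\begin{align*}
  \Theta(t)\le C_0\int_0^t\big(\Theta(s)+|Y(s)-X(s)|\big)ds+o(1).
\end{align*}
The constant $C_0$ depends on $M$, $b$, and $w$, but not on $Y$. By Lemma \ref{lem.control}, we may choose the polynomial such that $C_0e^{C_0\tau}\|Y-X\|_{L^1(0,\tau)}<\eta/4$. For small $\eps$, Gronwall's lemma gives $\Theta(\tau)<\eta/2$, and hence $W_i(0,\tau)>R_i(\tau)-\eta$. We take $U^0=u^\eps(\cdot,0)$.
\end{proof}

\subsection{Restoring the diffusion and the boundary}

The amplification persists under weak diffusion and weak stray fields.

\begin{corollary}[Robustness]\label{coro.rob}
Let $U^0$ be given by Proposition \ref{prop.amp}. For every $M>0$, there exists $0<\delta\le1$ with $\supp U^0\subset B_{1/\delta}$ and the following property. Let $v\ge0$ satisfy $\|v(t)\|_1+\|v(t)\|_\infty\le M$ for $t\le\tau$. Assume that, in $B_{1/\delta}\times[0,\tau]$, $v$ is a weakly continuous distributional solution to
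\begin{align}\label{2.v}
  \pa_tv_j=\nu D_j\Delta v_j-b_j\diver(v_jG), \quad j=1,\ldots,N,
\end{align}
with $v(0)=U^0$, $0\le\nu\le\delta$, and $|G-K*q[v]|\le\delta$. Then $\|v_i(\tau)\|_\infty>R_i(\tau)-\eta$.
\end{corollary}

\begin{proof}
Otherwise, there are counterexamples $v^n$ with $\delta=1/n$ for all large $n$. By Lemma \ref{lem.stab}, $v^n(\tau)$ converges weakly* in $L^\infty$ to $U(\tau)$. Since the norm is weakly* lower semicontinuous, this contradicts Proposition \ref{prop.amp}.
\end{proof}

We apply the corollary after a dilation. If $u$ solves \eqref{1.u}, then
\begin{align}\label{2.scale}
  v(y,t)=u(x_0+\ell y,t), \quad G(y,t)=\ell^{-1}E(x_0+\ell y,t)
\end{align}
solve \eqref{2.v} with $\nu=\lambda^2/\ell^2$. This transformation preserves Coulomb's law.

\begin{proof}[Proof of Theorem \ref{thm.opt}]
The upper bound is Lemma \ref{lem.comp}. For the lower bound, we may assume that $0\in\Omega$. Let $\delta$ be given by Corollary \ref{coro.rob} for $M=\|U^0\|_1+\max_{[0,\tau]}|R|$, let $\ell=\lambda/\sqrt\delta$, and let $u$ be the solution with the datum $U^0(x/\ell)$. If $\Omega=\R^d$, the corollary and \eqref{2.scale} give $\|u_i(\tau)\|_\infty>R_i(\tau)-\eta$ for every $\lambda>0$.

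If $\Omega$ is bounded, the datum is localized in $\Omega$ for small $\lambda$. We extend $u$ by zero. The $L^1$ estimate for the Neumann problem and mass conservation imply that
\begin{align*}
  \|E-K*q[u]\|_{L^1(\Omega)}\le C\|q[u]\|_1\le C\ell^d.
\end{align*}
The components of $E-K*q[u]$ are harmonic in $\Omega$, so they are bounded by $C\ell^d$ in a fixed ball around the origin. Therefore, $|G-K*q[v]|\le C\ell^{d-1}\le\delta$ in $B_{1/\delta}$ for small $\lambda$, and again $\|u_i(\tau)\|_\infty>R_i(\tau)-\eta$. Since $i$, $\tau$, and $\eta$ are arbitrary, the theorem follows.
\end{proof}


\section{Proof of Theorem \ref{thm.blow}}\label{sec.blow}

We add up dilated copies of the data from Proposition \ref{prop.amp}, placed so far apart that they hardly interact.

\subsection{The initial datum}\label{sec.datum}

Let $(i_k,\tau_k)_{k\ge1}$ be a sequence in which every pair of a species and a rational time in $(0,T_*)$ occurs infinitely often. Let $U^k$ be the datum of Proposition \ref{prop.amp} for $(i_k,\tau_k)$ and $\eta=1/k$, let $\mu_k=\|U^k\|_1$, and let $\delta_k$ be the number from Corollary \ref{coro.rob} for $M=k(1+\mu_k)$.

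Starting from $a_0=1$, we choose recursively first $\ell_k\ge1$ and then $a_k$ so large that, with $m_k=\mu_k\ell_k^d$,
\begin{align}
  & \lambda^2/\ell_k^2\le\delta_k, \quad k/\ell_k\le\delta_k, \quad
  \ell_k\ge\|U^k\|_{C^k}, \quad \ell_k^d\ge1+\sum_{j<k}m_j, \label{3.ell} \\
  & a_k\ge4a_{k-1}, \quad a_k\ge2\ell_k/\delta_k, \quad
  m_k(a_{k-1}/a_k)^{1/2}\le2^{-k}. \label{3.a}
\end{align}
We define
\begin{align}\label{3.u0}
  u^0(x)=\sum_{k=1}^\infty U^k\bigg(\frac{x-a_ke_1}{\ell_k}\bigg).
\end{align}
The $k$th term has mass $m_k$ and is supported in $B_{a_k/2}(a_ke_1)$. These balls are disjoint, so $0\le u^0\le r$, and all derivatives of $u^0$ are bounded by \eqref{3.ell}.

To control the mass at large distances, we introduce for $L\ge1$
\begin{align*}
  I_L(t)=\int_{\R^d}\frac{|u(x,t)|}{(L^2+|x|^2)^{1/4}}dx.
\end{align*}
Conditions \eqref{3.ell}--\eqref{3.a} imply that
\begin{align}\label{3.I0}
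  I_L(0)\le2, \quad
  a_k^{1/2}I_{a_k}(0)\le2+\sum_{j\le k}m_j\le2(1+\mu_k)\ell_k^d.
\end{align}
If a classical solution satisfies $|E|\le\Lambda(L+|x|)$ on $[0,t]$, then
\begin{align}\label{3.I}
  I_L(t)\le e^{C(1+\Lambda)t}I_L(0),
\end{align}
where $C$ is independent of $L$. Indeed, for $n\ge L$, the integrable function
\begin{align*}
  \varphi=(L^2+|x|^2)^{-1/4}(1+|x|^2/n^2)^{-d}
\end{align*}
satisfies $(L+|x|)|\na\varphi|+|\Delta\varphi|\le C\varphi$. We test \eqref{1.u} with $\varphi$, apply Gronwall's lemma, and let $n\to\infty$.

\subsection{Existence of a solution}

The $n$th partial sum in \eqref{3.u0} is a localized datum. Let $u^n$ be its solution, with field $E^n$ and weighted mass $I_L^n$. Fix $T<T_*$. On $[0,T]$, we have $|u^n|\le M:=\max_{[0,T]}|R|$. Splitting the Coulomb integral at $|y|=2(L+|x|)$, we find that
\begin{align*}
  |E^n(x,t)|\le C\big(M+L^{1/2-d}I_L^n(t)\big)(L+|x|).
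\end{align*}
As long as $I_L^n\le L^{d-1/2}$, estimates \eqref{3.I0} and \eqref{3.I} give $I_L^n\le2e^{C(1+M)T}$. We fix $L$ such that the latter bound is smaller than $L^{d-1/2}$. By continuity, it then holds on all of $[0,T]$, for every $n$.

Thus $E^n$ is locally bounded, and the contribution of $\{|y|>\rho\}$ to the Coulomb integral is $O(\rho^{3/2-d})$ as $\rho\to\infty$, locally in $x$ and uniformly in $n$. Locally, $E^n$ has one more spatial derivative than $u^n$ in H\"older spaces. Interior parabolic estimates, which hold up to $t=0$ since the datum is smooth, therefore bound $u^n$ and $\pa_tu^n$ together with all their spatial derivatives, locally and uniformly in $n$. A diagonal subsequence converges to a classical solution on $[0,T_*)$. The tail estimate shows that the limit satisfies \eqref{1.K} and \eqref{1.class}.

\subsection{The lower bound}

Let $u$ be any classical solution on $[0,T_*)$ with the datum \eqref{3.u0}. By Lemma \ref{lem.comp}, $u\le R$. Fix a species $i$ and a rational time $\tau\in(0,T_*)$, and consider the indices $k$ with $(i_k,\tau_k)=(i,\tau)$. The constants below may depend on $u$ and $\tau$, but not on $k$.

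By \eqref{2.lin}, we may apply \eqref{3.I} with $L=a_k$. Together with \eqref{3.I0}, this yields
\begin{align*}
  \int_{B_{3a_k}}|u(x,t)|dx\le Ca_k^{1/2}I_{a_k}(t)
  \le C(1+\mu_k)\ell_k^d\quad\mbox{for }t\le\tau.
\end{align*}
By \eqref{1.class}, the charges outside $B_{3a_k}$ generate a field that is bounded by $C$ in $B_{3a_k/2}$. Let $v$ and $G$ be obtained from $u\mathrm 1_{B_{3a_k}}$ and $E$ by the dilation \eqref{2.scale} with $x_0=a_ke_1$ and $\ell=\ell_k$. In $B_{1/\delta_k}$, the function $v$ solves \eqref{2.v} with $v(0)=U^k$ and $\nu\le\delta_k$, and $|G-K*q[v]|\le C/\ell_k$ there. Moreover, $\|v(t)\|_1+\|v(t)\|_\infty\le C(1+\mu_k)$. For $k\ge C$, Corollary \ref{coro.rob} applies and gives $\|u_i(\tau)\|_\infty>R_i(\tau)-1/k$. Letting $k\to\infty$, we obtain \eqref{1.equal} at all positive rational times.

Finally, suppose that $\|u_i(t)\|_\infty<R_i(t)$ for some $t\in[0,T_*)$. We restart Lemma \ref{lem.comp} at time $t$, with positive bounds $\widetilde r_j\ge\|u_j(t)\|_\infty$ such that $\widetilde r_i<R_i(t)$. The strict inequality then persists at slightly later rational times, which is impossible. This proves Theorem \ref{thm.blow}.


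\section{Proof of Theorem \ref{thm.drift}}\label{sec.drift}

Without diffusion, the pieces may be shrunk instead of dilated, so that they accumulate at the origin. The field of the larger pieces would, however, destroy the smaller ones. We suppress it by arranging the pieces with the symmetry of the cube.

Let $U^k$, $\mu_k$, and $\delta_k$ be as in Section \ref{sec.datum}. We choose recursively first $0<\theta_k\le\delta_k/16$ and then $a_k>0$, both small, and set $\ell_k=\theta_ka_k$ and $m_k=\mu_k\ell_k^d$. We require that $a_k\le a_{k-1}/4$ and $m_k\le m_{k-1}/2$ for $k\ge2$; further smallness conditions are stated below.

Since $U^k$ is axisymmetric, the function $U^k((x-a_ke_1)/\ell_k)$ has $2d$ images under the symmetry group of the cube $[-1,1]^d$. They are supported in the balls of radius $a_k/16$ around the points $\pm a_ke_l$. We call their sum the $k$th generation, and we let $u^0$ be the sum of all generations. This datum has the properties stated in the theorem.

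Consider first the smooth solution that starts from the first $n$ generations. By uniqueness, it has the symmetry of the cube. Suppose that, up to some time $t<T_*$, each piece has remained in the ball of radius $a_k/8$ around its center. We estimate the field in the ball $\mathcal B_k=B_{a_k/8}(a_ke_1)$.

The other pieces of generation $k$ and all later generations have total mass at most $4dm_k$, and their distance from $\mathcal B_k$ is at least $a_k/2$. Their field is bounded by $Cm_ka_k^{1-d}$.

The field $E'$ of the earlier generations is divergence-free with harmonic components in $B_{7a_{k-1}/8}$, and it commutes with the symmetries of the cube. Hence $E'(0)=0$, and $\na E'(0)$ is a multiple of the identity. Its trace vanishes, so $\na E'(0)=0$. Taylor's formula gives $|E'|\le C_ka_k^2$ in $\mathcal B_k$, where $C_k$ depends only on the numbers $a_j$ and $m_j$ with $j<k$.

Altogether, if first $\theta_k$ and then $a_k$ are small enough,
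\begin{align}\label{4.stray}
  \big|E-K*(q[u]\mathrm 1_{\mathcal B_k})\big|
  \le\big(C\mu_k\theta_k^{d-1}+C_ka_k/\theta_k\big)\ell_k
  \le\delta_k\ell_k\quad\mbox{in }\mathcal B_k.
\end{align}
By \eqref{2.K}, the field of the piece in $\mathcal B_k$ is at most $C\mu_k^{1/d}\ell_k|R|^{1-1/d}$. Its characteristics have therefore moved by no more than
\begin{align*}
  C\theta_ka_k\bigg(T_*+\mu_k^{1/d}\int_0^{T_*}|R(s)|^{1-1/d}ds\bigg).
\end{align*}
The integral is finite by Lemma \ref{lem.LV}, and we choose $\theta_k$ so small that this distance is at most $a_k/32$. By continuity, the pieces remain in their balls and \eqref{4.stray} holds for all $t<T_*$. None of these choices depends on $n$.

By Lemma \ref{lem.stab}, these solutions converge as $n\to\infty$ to the weak solution $u$ with the datum $u^0$. The limit is supported in the union of the closed balls, has mass $m_k$ in $\mathcal B_k$, and satisfies \eqref{4.stray}. Fix $i$ and a rational time $\tau$, and let $k$ be large with $(i_k,\tau_k)=(i,\tau)$. After the dilation \eqref{2.scale}, the function $u\mathrm 1_{\mathcal B_k}$ fulfills the assumptions of Corollary \ref{coro.rob} with $\nu=0$. Hence $\|u_i(\tau)\|_\infty>R_i(\tau)-1/k$. We conclude \eqref{1.equal} as at the end of Section \ref{sec.blow}, using the upper bound of Lemma \ref{lem.stab} in place of Lemma \ref{lem.comp}.


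\begin{appendix}
\section{The Lotka--Volterra system}\label{sec.LV}

\begin{lemma}\label{lem.LV}
Under Assumptions (A2) and (A4), we have $T_*<\infty$ and $|R(t)|\to\infty$ as $t\to T_*$. Moreover, $|R|^\theta$ is integrable on $(0,T_*)$ for every $0<\theta<1$.
\end{lemma}

\begin{proof}
System \eqref{1.LV} is cooperative, so it obeys the comparison principle. Let $\beta=\min_i|b_i|$, and number the species such that $\sigma_1=\sigma_2=-\sigma_3$. If $s'=\beta s^2$ and $s>0$, then $(2s,2s,3s,0,\ldots,0)$ is a subsolution. Consequently,
\begin{align}\label{A.life}
  T_*-t\le\frac{3}{\beta\min_iR_i(t)}\quad\mbox{for }0\le t<T_*.
\end{align}
This proves that $T_*<\infty$, and the maximality of $T_*$ gives $|R(t)|\to\infty$.

Let $M_+$ and $M_-$ be the largest components of $R$ among the positive and the negative species, respectively. Whenever $M_+>NM_-$, the function $M_+$ decreases and $M_-$ increases. The same holds with the signs exchanged. The ratio $M_+/M_-$ is therefore bounded from above and below, and $\rho:=\min\{M_+(t),M_-(t)\}\ge c|R(t)|$ with $c>0$ independent of $t$.

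A vector with the same value in one positive and one negative species, and zeros elsewhere, is a steady state. Comparison with such vectors shows that $R_i\ge r_*:=\min_jr_j$ at all times, and that $M_\pm\ge\rho$ after time $t$. Hence $R_i'\ge|b_i|R_i(\rho-R_i)$ after time $t$, which gives
\begin{align*}
  \frac{1}{R_i(t')}\le\frac1\rho+\frac{e^{-\beta\rho(t'-t)}}{r_*}
  \quad\mbox{for }t\le t'<T_*.
\end{align*}
At $t'=t+(\beta\rho)^{-1}\log(\rho/r_*)$, either the solution has ceased to exist or all its components are at least $\rho/2$. By \eqref{A.life},
\begin{align*}
  T_*-t\le\frac{6+\log(\rho/r_*)}{\beta\rho}.
\end{align*}
It follows that $|R(t)|\le C_\alpha(T_*-t)^{-\alpha}$ for every $\alpha>1$, and this implies the last claim.
\end{proof}


\section{Well-posedness and weak stability}\label{sec.wp}

The following results are obtained by classical methods.

\begin{lemma}\label{lem.wp}
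Let $u^0$ be a localized datum. If $\lambda>0$, there is a unique classical solution of bounded mass on $[0,T_*)$, and it conserves the mass of each species. If $\lambda=0$ and $\Omega=\R^d$, there is a smooth solution on $[0,T_*)$ with compact support at each time, and it is the only weak solution.
\end{lemma}

\begin{proof}
Let $\lambda>0$. Since $\|E\|_\infty\le C\|u\|_{L^1\cap L^\infty}$, Duhamel's formula for the (Neumann) heat semigroup defines a contraction in $L^1\cap L^\infty$ on a time interval that depends only on the norm of the datum. The solution is smooth by parabolic regularity, is nonnegative by the linear maximum principle, and conserves mass. Lemma \ref{lem.comp} allows us to continue it up to $T_*$.

For $\lambda=0$, we argue as for the vorticity equation \cite[Chap.~3]{MaBe02}. Iteration on linear transport equations gives a local, compactly supported solution in $H^s$ for integers $s>d/2+1$. The commutator estimate and the logarithmic inequality for singular integrals yield
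\begin{align*}
  \frac{d}{dt}\|u\|_{H^s}
  &\le C\big(\|u\|_\infty+\|\na E\|_\infty\big)\|u\|_{H^s}, \\
  \|\na E\|_\infty
  &\le C\big(1+\|u\|_{L^1\cap L^\infty}\big)\log\big(e+\|u\|_{H^s}\big).
\end{align*}
By mass conservation and Lemma \ref{lem.comp}, all $H^s$ norms remain finite on $[0,T_*)$. Uniqueness is shown in Step 1 of the next proof.
\end{proof}

\begin{lemma}\label{lem.stab}
Let $\lambda=0$, $\Omega=\R^d$, and $U^0\in L^1(\R^d)^N$ with $0\le U^0\le r$. There is a unique weak solution $U$ on $[0,T_*)$, and $U\le R$.

Furthermore, let $\tau<T_*$, and let $v^n\ge0$ be bounded in $L^1\cap L^\infty$, uniformly in $n$ and $t\in[0,\tau]$. Assume that $v^n$ is a weakly continuous solution to \eqref{2.v} in $B_n\times[0,\tau]$, with $\nu_n\to0$, with $v^n(0)\to U^0$ in $L^1_{\rm loc}$, and with fields $G^n$ such that
\begin{align*}
  \|G^n-K*q[v^n]\|_{L^\infty(B_n\times(0,\tau))}\to0.
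\end{align*}
Then, for every $t\le\tau$, $v^n(t)\to U(t)$ weakly* in $L^\infty$ and $K*q[v^n(t)]\to K*q[U(t)]$ locally uniformly.
\end{lemma}

\begin{proof}
{\em Step 1: Uniqueness.} We use the Lagrangian form of Yudovich's argument \cite{Yud63}. The field of a weak solution is bounded and has the modulus of continuity $C\omega$, where $\omega(s)=s(1+\log_+(1/s))$. By the superposition principle \cite[Theorem 8.2.1]{AGS08}, $u_j(t)$ is the push-forward of $U_j^0$ under the unique flow $\mathcal X_j$ of $b_jE$. For two solutions $u$ and $\bar u$, let $\rho(t)=\max_j\|\mathcal X_j(t)-\bar{\mathcal X}_j(t)\|_\infty$. Then
\begin{align*}
  |E-\bar E|(x,t)\le\sum_{j=1}^N\int_{\R^d}
  \big|K(x-\mathcal X_j(y,t))-K(x-\bar{\mathcal X}_j(y,t))\big|U_j^0(y)dy.
\end{align*}
On the set where $|x-\mathcal X_j|\le2\rho$, we estimate the two kernels separately and obtain $C\rho$, because both solutions are bounded. On its complement, the difference of the kernels is at most $C\rho|x-\mathcal X_j|^{-d}$, which contributes $C\omega(\rho)$. Thus $\rho(t)\le C\int_0^t\omega(\rho)ds$, and $\rho=0$ by Osgood's lemma.

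{\em Step 2: Convergence.} For each test function $\varphi$, the functions $t\mapsto\int v_j^n\varphi\,dx$ are uniformly Lipschitz continuous for large $n$. Along a subsequence, $v^n(t)$ therefore converges weakly* for every $t$ to a weakly continuous limit $v(t)$ that is bounded in $L^1\cap L^\infty$. The kernel $K$ is locally integrable and tends to zero at infinity, and the masses are bounded. Hence $K*q[v^n(t)]\to K*q[v(t)]$ pointwise. These fields are uniformly bounded and equicontinuous in $x$, so the convergence is locally uniform. We can pass to the limit in \eqref{2.v}, and $v$ is a weak solution with the datum $U^0$. By Step 1, the whole sequence converges.

{\em Step 3: Existence.} We approximate $U^0$ in $L^1_{\rm loc}$ by localized data of bounded mass; neutrality is achieved by adding a bump that moves off to infinity. By Lemmas \ref{lem.comp} and \ref{lem.wp}, the corresponding smooth solutions exist on $[0,T_*)$ and are bounded by $R$. Step 2 shows that they converge to a weak solution $U\le R$.
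\end{proof}

\end{appendix}


\end{document}
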